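# Twisted elliptic multiple zeta values with integer $q$-expansions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Twisted elliptic multiple zeta values are series in fractional powers of $q$. Broedel, Matthes, Richter and Schlotterer asked whether a linear combination with twists $0$ and $\tau/2$, in which all half-odd powers cancel, is a combination of untwisted elliptic multiple zeta values. We prove that it is, with rational coefficients and in the same weight. For an arbitrary finite group of twists, the analogous reduction to real twists holds exactly when the order of the real subgroup is coprime to its index. The proof describes the algebra of these functions in terms of a Lie algebra of derivations, which we split by letting punctures collide.

## 1 Introduction

Iterated integrals along the $A$-cycle of a once-punctured torus define elliptic multiple zeta values (eMZVs) [2]. They are the genus-one counterparts of multiple zeta values (MZVs) and appear in planar one-loop open-string amplitudes [3]. Further punctures at torsion points lead to the twisted elliptic multiple zeta values (teMZVs) of Broedel, Matthes, Richter and Schlotterer [1].

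The main result of ref. [1] is an initial-value problem that writes teMZVs as iterated integrals of Eisenstein series for congruence subgroups. It does not determine which iterated integrals occur. In particular, section 4.3.5 of that reference asks whether a combination of teMZVs with twists $0,\tau/2$ and only integer powers of $q=e^{2\pi i\tau}$ must be a combination of eMZVs.

The question cannot be decided from the integration kernels alone. Not every iterated Eisenstein integral for $\mathrm{SL}_2(\mathbb Z)$ is an eMZV, because the derivations dual to the Eisenstein series obey relations attached to cusp forms [4,5,7]. The twisted integrals might escape these constraints.

Several parts of this picture have been developed elsewhere. The untwisted algebra was described, modulo $2\pi i$ and with $\tau$ adjoined, by Lochak, Matthes and Schneps [6]. Twisted versions of the elliptic KZB connection [8] and its derivations were studied by Calaque and Gonzalez [9] and by Hopper [10]. Claasen et al. [11] investigated the relations at level two and their connection with teMZVs. Mafra and Schlotterer [12] found that non-planar open-string integrals involve only Eisenstein series of $\mathrm{SL}_2(\mathbb Z)$. We are not aware of an answer to the question itself.

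In this article we answer it, and its analogue for every finite group $S$ of twists. Let $\mathcal T_S^w$ be the $\mathbb Q$-span of the teMZVs of weight $w$ with twists in $S$. Let $\mathcal E^w=\mathcal T^w_{\{0\}}$ be the span of the eMZVs, and put $\Lambda_N=\frac1N\mathbb Z/\mathbb Z$. We prove
$$\mathcal T^w_{\{0,\tau/2\}}\cap\mathbb C[[q]]=\mathcal E^w,\tag{1.1}$$
$$\mathcal T^w_{\Lambda_N\tau}\cap\mathbb C[[q]]=\mathcal E^w+\pi i\,\mathcal E^{w-1}\qquad(N\ge3).\tag{1.2}$$

For general $S$, let $\Lambda_L$ be its subgroup of real twists and $N=|S|/L$. Write $\mathcal C_S^w$ for the constant functions in $\mathcal T^w_S$. Then
$$\mathcal T^w_S\cap\mathbb C[[q]]=\sum_{v=0}^w\mathcal C_S^{w-v}\,\mathcal T^v_{\Lambda_L}\qquad\text{if }\gcd(L,N)=1.\tag{1.3}$$
If $\gcd(L,N)>1$, the reduction to real twists fails even with complex coefficients. The three equations also hold after summing over the weights and allowing coefficients in any $\mathbb Q$-subalgebra of $\mathbb C$. No transcendence conjecture is used.

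In section 2 we recast the differential equation of ref. [1] in terms of derivations. Section 3 determines the iterated integrals that occur, for all $S$. The main results are proved in section 4 and applied to the non-planar amplitude in section 5. The longer calculations are placed in four appendices.

## 2 From twisted elliptic multiple zeta values to derivations

### 2.1 Definitions and regularization

We follow the conventions of ref. [1]. The Kronecker series and its doubly-periodic completion are
$$F(z,\alpha)=\frac{\theta_1'(0)\theta_1(z+\alpha)}{\theta_1(z)\theta_1(\alpha)},\qquad \Omega(z,\alpha)=e^{2\pi i\alpha\frac{\operatorname{Im}z}{\operatorname{Im}\tau}}F(z,\alpha)=\sum_{n\ge0}f^{(n)}(z)\alpha^{n-1}.$$
A twist is a point $b=s+r\tau$ modulo $\mathbb Z+\mathbb Z\tau$, where $r,s\in\mathbb Q$ are held fixed as $\tau$ varies. For real $z$, the series $\Omega(z-b,\alpha)$ agrees with the meromorphic series
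$$\Omega_b(z,\alpha)=e^{-2\pi ir\alpha}F(z-b,\alpha)=\sum_{n\ge0}f_b^{(n)}(z)\alpha^{n-1}.$$
The teMZVs of weight $\sum n_i$ and length $\ell$ are
$$\omega(n_1,\dots,n_\ell;b_1,\dots,b_\ell)=\int_{0\le z_1\le\dots\le z_\ell\le1}\prod_i f^{(n_i)}_{b_i}(z_i)\,dz_i .$$
The path passes above the real twists. At the endpoints one cuts off at $z_0$ and $1-z_0$ and keeps the constant term in $\log(-2\pi iz_0)$. Every teMZV is a series in non-negative rational powers of $q$ [1].

Let $\mathfrak f_S$ be the rational Lie algebra with generators $x,y,t_b$ ($b\in S$) and the relation $[x,y]=\sum_bt_b$. It is free on $x,y$ and the $t_b$ with $b\neq0$. We give $x,y,t_b$ the (weight, length) bidegrees $(1,0),(0,1),(1,1)$. The sum of weight and length is the *degree*, and series are completed with respect to it. We will use that, in a free Lie algebra, a non-zero element commutes only with its multiples.

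By Lazard elimination, the part of positive length is free on the letters $y$ and $\operatorname{ad}_x^{n-1}t_b$, $n\ge1$. Let $Y(z_1,z_0)$ be the parallel transport of $\partial_zY=KY$, where
$$K(z)=y+\sum_{b\in S}\sum_{n\ge1}f_b^{(n)}(z)\operatorname{ad}_x^{n-1}t_b .$$
The teMZVs are the coefficients of the words in these letters, read from right to left, in the group-like series
$$A_S(\tau)=\lim_{z\to0}(-2\pi iz)^{-t_0}\,Y(1-z,z)\,(-2\pi iz)^{t_0}.\tag{2.1}$$

### 2.2 Differential equation

We write $\alpha^i\beta^j[t_a,t_b]$ for $[\operatorname{ad}_x^it_a,\operatorname{ad}_x^jt_b]$. For $k\ge2$ and a function $\chi$ on $S$ with $\chi(-b)=(-1)^k\chi(b)$, put
$$m_a=\sum_b\chi(a-b)\operatorname{ad}_x^{k-2}t_b$$
and define a derivation $D=D_{k,\chi}$ by
$$Dx=0,\qquad Dt_a=[t_a,m_a],\qquad Dy=\frac12\sum_{a,b}\chi(a-b)\frac{\beta^{k-2}-(-\alpha)^{k-2}}{\alpha+\beta}[t_a,t_b].\tag{2.2}$$
This respects the relation, since $[x,Dy]=\sum_aDt_a$. The derivation
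$$\epsilon_{k,\chi}=D_{k,\chi}+\operatorname{ad}m_0$$
has bidegree $(k-1,1)$ and annihilates $t_0$. Finally, $\epsilon_0$ sends $x$ to $y$ and annihilates $y$ and all $t_b$. For $S=\{0\}$ these are Tsunogai's derivations, up to sign.

Put $h^{(k)}(b)=(k-1)f^{(k)}(b)$, where $f^{(k)}(0)=-G_k$ is the limit along the real axis. Then
$$2\pi i\,\partial_\tau A_S=\mathcal D(\tau)A_S,\qquad \mathcal D=\epsilon_0+\sum_{k\ge2}\epsilon_{k,h^{(k)}}.\tag{2.3}$$
This is the differential equation of ref. [1] in the language of refs. [8,9]. Appendix A derives it in our conventions.

### 2.3 Iterated Eisenstein integrals

For $k\ge2$ and $0\le r<1$, the kernels have the Fourier expansion (see e.g. [11])
$$\frac{(k-1)!}{(2\pi i)^k}f^{(k)}(s+r\tau)=\frac{B_k(r)}k-\sum_{m\ge1}\Big(\sum_{0<\nu\in r+\mathbb Z}\nu^{k-1}e^{2\pi ims}q^{m\nu}+(-1)^k\!\!\sum_{0<\nu\in-r+\mathbb Z}\!\!\nu^{k-1}e^{-2\pi ims}q^{m\nu}\Big).\tag{2.4}$$
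They are Eisenstein series of weight $k$, which $\mathrm{SL}_2(\mathbb Z)$ permutes through its linear action on the twists. For $f^{(2)}(0)$ this holds after replacing $G_2$ by $G_2-\pi/\operatorname{Im}\tau$.

Let $V_S$ be the complex span of $1$ and all $f^{(k)}(b)$ with $k\ge2$, $b\in S$. It is graded by $k$, and $G_2$ enters no linear relation. An Eisenstein series vanishes if its constant terms at all cusps do. By (2.4), the linear relations among the kernels are therefore defined over $\mathbb Q$.

Choose a basis $e_0=1,e_1,\dots$ of $V_S$, with $e_i$ among the $h^{(k)}(b)$ for $i>0$. Then
$$\mathcal D=\sum_ie_i\,\delta_i ,$$
where $\delta_0=\epsilon_0$ and each other $\delta_i$ is an $\epsilon_{k,\chi}$ with rational $\chi$. Let $\mathfrak g_S$ be the rational Lie algebra generated by the $\delta_i$, and $\mathfrak u_S$ its part of positive degree. Thus $\mathfrak g_S=\mathfrak u_S\rtimes\mathbb Q\epsilon_0$. Denote the corresponding pro-unipotent groups by $G_S$ and $U_S$.

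Define iterated integrals by $I(\,)=1$ and
$$2\pi i\,\partial_\tau I(e_{i_1},\dots,e_{i_n})=e_{i_1}\,I(e_{i_2},\dots,e_{i_n}),$$
with vanishing coefficient of $q^0\tau^0$ for $n>0$. They obey shuffle relations, and they are linearly independent over $\mathbb C$ by appendix B. A linear combination $\mathcal F$ of them thus determines a unique tensor $[\mathcal F]\in T(V_S)$, which we call its *Eisenstein word*.

The series
$$g(\tau)=\sum I(e_{i_1},\dots,e_{i_n})\,\delta_{i_1}\cdots\delta_{i_n}\in G_S(\mathbb C)$$
solves $2\pi i\,\partial_\tau g=\mathcal Dg$. It factorizes as $g=g_0\,e^{\tau\mathcal N}$, where $\mathcal N=\mathcal D(i\infty)/2\pi i$ and $g_0\in U_S(\mathbb C)$ is a $q$-series with constant term $1$. Since $A_S$ has a limit $A_\infty$ at the cusp, we obtain
$$A_S(\tau)=g(\tau)A_\infty=g_0(\tau)A_\infty,\qquad\mathcal NA_\infty=0.\tag{2.5}$$

A regular function $R$ on $G_S$ is a linear form on the enveloping algebra of $\mathfrak g_S$, supported in finitely many bidegrees. Its value at $g(\tau)$ has the Eisenstein word
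$$[R(g(\tau))]=\sum R(\delta_{i_1}\cdots\delta_{i_n})\,e_{i_1}\otimes\dots\otimes e_{i_n}.\tag{2.6}$$
In particular, $R(g(\tau))$ vanishes identically only if $R=0$.

## 3 The algebra of twisted elliptic multiple zeta values

By (2.5), all teMZVs are built from regular functions on $U_S$. In this section we prove the converse and separate off the constants. The use of the derivation algebra for this purpose follows the untwisted analysis of ref. [6].

### 3.1 Recovering a derivation from its value on $y$

We first show that $\delta\mapsto\delta(y)$ is injective on $\mathfrak u_S$. Let $\Theta_a$ be the automorphism that fixes $x,y$ and sends $t_b$ to $t_{b+a}$. It commutes with $\epsilon_0$ and with each $D_{k,\chi}$. Hence every homogeneous $\delta\in\mathfrak u_S$ satisfies
$$\Theta_a\delta\Theta_a^{-1}-\delta=\operatorname{ad}w_a$$
for some $w_a$ of degree at least two.

Suppose that $\delta(y)=0$. Then $[w_a,y]=0$, so $w_a=0$ for degree reasons. Thus $\delta$ commutes with all $\Theta_a$. It annihilates $t_0$, and therefore every $t_a$. The defining relation now gives $[\delta(x),y]=0$, whence $\delta(x)=0$ and $\delta=0$.

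### 3.2 Separating the constants

Choose a rational bigraded complement $\Sigma_S$ of $\mathfrak u_S(y)$ in the part of $\mathfrak f_S$ of degree at least two. Every Lie series $X=y+(\text{degree}\ge2)$ can be written uniquely as
$$X=e^{\delta}(y+c),$$
with $\delta$ and $c$ in the completions of $\mathfrak u_S$ and $\Sigma_S$. Indeed, the component of degree $n$ of the right-hand side is $\delta_{(n-1)}(y)+c_{(n)}$ plus a polynomial in the earlier components. Section 3.1 lets us solve these equations recursively. The coordinates of $(\delta,c)$ and those of $X$ are thus rational weight-homogeneous polynomials in each other.

Write $\log A_\infty=u_\infty(y+c)$ in this way. Equation (2.5) becomes
$$\log A_S(\tau)=u_S(\tau)(y+c),\qquad u_S(\tau)=g_0(\tau)u_\infty,\tag{3.1}$$
with constant $c$. Consequently, $\mathcal T_S^w$ is spanned by the monomials of weight $w$ in the coordinates of $c$ and of $\log u_S(\tau)$.

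For a regular function $P$ on $U_S$ with complex coefficients, define a regular function on $G_S$ by
$$R_P(g)=P\big(g\,e^{-\tau(g)\mathcal N}u_\infty\big),\tag{3.2}$$
where $\tau(g)$ is $2\pi i$ times the $\epsilon_0$-coordinate of $g$. Then $P(u_S(\tau))=R_P(g(\tau))$. By (2.6), this vanishes identically only if $P=0$. The coordinates of $\log u_S(\tau)$ are therefore algebraically independent over $\mathbb C$.

It follows that $\mathcal C_S^w$ is spanned by the monomials of weight $w$ in the coordinates of $c$. Moreover, evaluation at $u_S(\tau)$ is an isomorphism
$$\bigoplus_v\mathcal C_S^{w-v}\otimes_{\mathbb Q}\mathcal O(U_S)^v\;\xrightarrow{\ \sim\ }\;\mathcal T_S^w,\tag{3.3}$$
where $\mathcal O(U_S)^v$ denotes the rational regular functions of weight $v$.

### 3.3 Constants for twists in $\Lambda_N\tau$

Let $\mathcal Z^w$ be the $\mathbb Q$-span of the MZVs of weight $w$. In appendix C we prove
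$$\mathcal C^w_{\Lambda_N\tau}\subset\mathcal Z^w+\pi i\,\mathcal Z^{w-1},\qquad \mathcal Z^w\subset\mathcal E^w+\pi i\,\mathcal E^{w-1}.\tag{3.4}$$

For $N\le2$ the factors of $\pi i$ can be removed. If $\tau$ is purely imaginary, then $f_0^{(n)}$ and $f^{(n)}_{\tau/2}$ are real on the real axis. Equation (2.1) gives
$$\overline{A_S}=e^{-\pi i\operatorname{ad}t_0}A_S .$$
The derivation $\operatorname{ad}t_0$ belongs to $\mathfrak u_S$, being the coefficient of $h^{(2)}(0)$ in $\mathcal D$. Since the decomposition (3.1) is unique and defined over $\mathbb Q$, we get $\bar c=c$. All constants are therefore real, and $\mathcal C_S^w\subset\mathcal Z^w$.

Conversely, write $\zeta\in\mathcal Z^w$ as $\mathcal F+\pi i\mathcal F'$ by (3.4). Represent $\mathcal F$ and $\mathcal F'$ by functions on $U_{\{0\}}$ through (3.3), and evaluate these at the identity. This gives $\zeta=c_1+\pi ic_2$ with real constants $c_1\in\mathcal E^w$ and $c_2\in\mathcal E^{w-1}$. Hence $\zeta=c_1$.

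For $N\ge3$, the number $\omega(1;\tau/N)=2\pi i(\frac12-\frac1N)$ is a non-zero multiple of $\pi i$. Altogether,
$$\mathcal Z^w\subset\mathcal E^w,\qquad \mathcal C^w_{\Lambda_N\tau}=\begin{cases}\mathcal Z^w&N\le2,\\ \mathcal Z^w+\pi i\,\mathcal Z^{w-1}&N\ge3.\end{cases}\tag{3.5}$$

## 4 Integer powers of $q$

We now prove the main results. Integer exponents are first shown to restrict the kernels in the Eisenstein word. A splitting of the derivation algebra then shows that the restricted word comes from teMZVs with real twists. In sections 4.1 and 4.2 we take
$$S=\Lambda_L+\Lambda_N\tau,\qquad\gcd(L,N)=1.$$

### 4.1 The kernels

We need two properties of $V_S$.

(i) The only linear relations among the $f^{(k)}(b)$, $b\in S$, are $f^{(k)}(-b)=(-1)^kf^{(k)}(b)$.

(ii) An element of $V_S$ with integer exponents lies in $V_{\Lambda_L}$.

Consider $\sum_bd(b)f^{(k)}(b)$ with $d(-b)=(-1)^kd(b)$. By (2.4), its coefficient of $q^{M/N}$, $M\ge1$, is a non-zero multiple of
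$$a_M=\sum_{mn=M}\hat d(m,n)\,n^{k-1},\qquad \hat d(m,n)=\sum_{s\in\Lambda_L}d(s+n\tau/N)\,e^{2\pi ims}.$$
Here $\hat d$ depends only on $m$ modulo $L$ and $n$ modulo $N$.

Suppose that $a_M=0$ whenever $N\nmid M$. We show that $\hat d(m,n)=0$ whenever $N\nmid n$, by induction on $m_0n_0$, where $m_0=\gcd(m,L)$ and $n_0=\gcd(n,N)$. Choose residue classes of units $p,p'$ modulo $LN$ with $m\equiv m_0p \pmod L$ and $n\equiv n_0p'\pmod N$.

For distinct primes $p,p'$ in these classes, $a_{m_0n_0pp'}$ vanishes. It is also a fixed polynomial in $p$ and $p'$. By Dirichlet's theorem this polynomial is zero, and its coefficient of $p^0p'^{\,k-1}$ gives
$$\sum_{m'n'=m_0n_0}\hat d(m'p,n'p')\,n'^{\,k-1}=0 .$$
Since $L$ and $N$ are coprime, each term has $\gcd(m',L)\mid m_0$ and $\gcd(n',N)\mid n_0$. Both are equalities only for $(m',n')=(m_0,n_0)$. The other terms vanish by induction, so $\hat d(m,n)=0$.

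Fourier inversion in $s$ proves (ii). If all $a_M$ vanish, the same induction applies to all $n$ and proves (i). In particular, $\mathfrak g_S$ contains $\epsilon_{k,\chi}$ for every rational $\chi$ of parity $(-1)^k$.

Next, let $\sigma$ send $q^\nu$ to $e^{2\pi i\nu}q^\nu$ and fix explicit powers of $\tau$. Then $\sigma V_S=V_{S_1}$, where $S_1=\Lambda_L+\Lambda_N(\tau+1)$. We claim that
$$V_S\cap\sigma V_S\subset V_{\Lambda_L}.\tag{4.1}$$

Take an element of modular weight $k$ in the intersection, with $G_2$ completed if $k=2$. It is invariant under the pointwise stabilizers of both $S$ and $S_1$ in
$$\mathrm{SL}_2(\mathbb Z/LN)=\mathrm{SL}_2(\mathbb Z/L)\times\mathrm{SL}_2(\mathbb Z/N).$$
In the first factor, both stabilizers contain the shift $\tau\mapsto\tau+1$. In the second, they are the stabilizers of the basis vectors $\tau/N$ and $(\tau+1)/N$, which together generate $\mathrm{SL}_2(\mathbb Z/N)$. The element is therefore invariant under $\tau\mapsto\tau+1$, and (ii) gives (4.1).

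The map $\sigma$ commutes with regularized integration, so it acts on Eisenstein words letter by letter. If a combination $\mathcal F$ of teMZVs has integer exponents, then $[\mathcal F]=\sigma[\mathcal F]$. Hence
$$[\mathcal F]\in T(V_S)\cap T(\sigma V_S)=T(V_S\cap\sigma V_S)\subset T(V_{\Lambda_L}).\tag{4.2}$$

### 4.2 Colliding punctures

Let $S'$ be $\Lambda_L$ or $\{0\}$, and let $b\mapsto\bar b$ be the projection of $S$ onto this direct summand. There are homomorphisms $\rho:\mathfrak f_S\to\mathfrak f_{S'}$ and $\kappa:\mathfrak f_{S'}\to\mathfrak f_S$ that fix $x,y$ and satisfy
$$\rho(t_b)=\begin{cases}t_b&b\in S',\\0&b\notin S',\end{cases}\qquad\qquad \kappa(t_{a'})=\sum_{\bar a=a'}t_a .$$
The first forgets punctures. The second is the familiar cabling map of infinitesimal braids [8], which describes a cluster of colliding punctures. Note that $\rho\kappa=\mathrm{id}$.

We have $\rho(A_S)=A_{S'}$ and $\rho\,\epsilon_{k,\chi}=\epsilon_{k,\chi|_{S'}}\,\rho$. Thus $\rho$ induces a surjection $\rho_*:\mathfrak g_S\to\mathfrak g_{S'}$. We now show that it has a section
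$$\iota:\mathfrak g_{S'}\to\mathfrak g_S,\qquad\epsilon_0\mapsto\epsilon_0,\qquad\epsilon_{k,\chi}\mapsto\epsilon_{k,\tilde\chi},\quad\text{where }\tilde\chi(b)=\chi(\bar b).\tag{4.3}$$
In other words, every relation in $\mathfrak g_{S'}$ remains true after the substitution (4.3).

Call derivations $\delta$ of $\mathfrak f_S$ and $\delta'$ of $\mathfrak f_{S'}$ *related* if there are elements $w_{a'}\in\mathfrak f_{S'}$ with
$$\delta\kappa=\kappa\delta',\qquad \delta t_a=[\kappa(w_{\bar a}),t_a]\quad(a\in S).$$
The element $m_a$ formed from $\tilde\chi$ is the image under $\kappa$ of the element $m_{\bar a}$ formed from $\chi$. By (2.2), each generator is therefore related to its image under (4.3), with $w_{a'}=m_0-m_{a'}$. For $\epsilon_0$ one takes $w_{a'}=0$. Brackets of related pairs $(\delta,\delta')$ and $(\hat\delta,\hat\delta')$ are again related, through the elements
$$\delta'\hat w_{a'}-\hat\delta'w_{a'}+[\hat w_{a'},w_{a'}].$$

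Suppose that a bihomogeneous Lie polynomial in the generators vanishes in $\mathfrak g_{S'}$. Let $\delta\in\mathfrak g_S$ be its value after the substitution. Then $\delta\kappa=0$, so $\delta$ annihilates $x$ and $y$. Summing $\delta t_a$ over $\bar a=a'$ gives $\kappa[w_{a'},t_{a'}]=0$. Thus $w_{a'}$ is a multiple of $t_{a'}$.

Since $w_{a'}$ has the bidegree of $\delta$, it vanishes unless this bidegree is $(1,1)$. In the remaining case the polynomial is a single $\epsilon_{2,\chi}$, and $\epsilon_{2,\chi}(x)=[m_0,x]=0$ forces $\chi=0$. In both cases $\delta=0$, which proves (4.3).

Let $\mathfrak j\subset\ker\rho_*$ be the ideal generated by the $\epsilon_{k,\chi}$ with $\chi|_{S'}=0$. The homomorphisms $\iota\rho_*$ and $\mathrm{id}$ agree modulo $\mathfrak j$ on the generators, and hence everywhere. Therefore
$$\ker\rho_*=\mathfrak j.\tag{4.4}$$

### 4.3 Removing the twists

Keep $S=\Lambda_L+\Lambda_N\tau$ for the moment, and take $S'=\Lambda_L$. Since $\rho_*$ is surjective, the complements of section 3.2 can be chosen with $\rho(\Sigma_S)\subset\Sigma_{S'}$. Applying $\rho$ to (3.1) then gives $\rho_*u_S(\tau)=u_{S'}(\tau)$.

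Let $\mathcal F\in\mathcal T_S^w$ have integer exponents, and write $\mathcal F=P(u_S(\tau))$ as in (3.3). By (i), the basis $e_i$ consists of one kernel for each pair $\pm b$ on which it is non-zero. The dual derivation $\delta_i$ has $\chi$ supported on that pair.

Comparing (4.2) with (2.6), we see that $R_P$ vanishes on every word containing a $\delta_i$ attached to a twist outside $S'$. By (4.4), $R_P$ factors through $G_{S'}$. On $U_S$ we have $R_P(u)=P(uu_\infty)$, so $P$ factors through $U_{S'}$. Consequently,
$$\mathcal F=(P\circ\iota)\big(u_{S'}(\tau)\big).\tag{4.5}$$
The map $\iota$ is rational and preserves the weight. By (3.3) for $S'$, the right-hand side of (4.5) lies in $\sum_v\mathcal C_S^{w-v}\mathcal T_{S'}^v$. The reverse inclusion in (1.3) is clear from the Fourier expansions.

An arbitrary $S$ with $\gcd(L,N)=1$ has the form $\Lambda_L+\Lambda_N(\tau+n)$ with $n\in\mathbb Z$. The shift $\tau\mapsto\tau+n$ identifies its teMZVs with those just treated, and it fixes every series in integer powers of $q$. This proves (1.3).

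Setting $L=1$ and inserting (3.5) proves (1.1) and (1.2). The argument applies unchanged if $P$ has mixed weight or coefficients in a larger ring.

### 4.4 Limits of the reduction

Suppose now that a prime $p$ divides both $L$ and $N$. Then $S$ contains $1/p$ and a twist $b=s+\tau/p$. By (2.4), the coefficient of $q^{1/p}$ in $f^{(k)}(b)$ is non-zero for $k=2$ or $k=3$. Fix such a $k$.

By (2.3), $\omega(k-1,0;b,0)$ equals $I(e)$ up to a constant, where $e$ equals $-h^{(k)}(-b)$ up to a constant. The product
$$\prod_{n=0}^{p-1}\omega(k-1,0;\,b+n/p,\,0)$$
is a rational combination of teMZVs with twists in $S$. It is invariant under $\tau\mapsto\tau+1$, so it has integer exponents.

The longest component of its Eisenstein word is the symmetrized product of the $\sigma^ne$. Such a product lies in $T(W)$, for a subspace $W$, only if each factor lies in $W$. But $e$ has fractional exponents, whereas all kernels with real twists have integer exponents. The product is therefore not a complex linear combination of teMZVs with real twists.

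The reduction can fail even when all kernels are of the right kind. Consider the teMZV $\omega_*(\tau)=\omega(0,9,3;\,0,\tau/2,\tau/2)$ at the doubled modulus,
$$\mathcal F_*(\tau)=\omega_*(2\tau).\tag{4.6}$$
Appendix D shows that $\mathcal F_*\in\mathcal T^{12}_{\Lambda_2+\Lambda_2\tau}$ and $[\mathcal F_*]\in T(V_{\Lambda_2})$, but that $\mathcal F_*$ is not a complex linear combination of teMZVs with real twists. So linear independence of iterated integrals, the first step proposed in ref. [1], must be supplemented by a statement such as (4.4).

## 5 One-loop open-string amplitude

The question answered by (1.1) arose from the non-planar integral
$$I_{12|34}=\int_{[0,1]^4}d^4x\;\delta(x_1)\exp\Big[\tfrac{s_{12}}2G(x_{12})+\tfrac{s_{34}}2G(x_{34})+\sum_{\substack{i=1,2\\ j=3,4}}\tfrac{s_{ij}}2G(x_{ij}-\tfrac\tau2)\Big].$$
Here $x_{ij}=x_i-x_j$, the $s_{ij}$ are Mandelstam invariants, and $G$ is the genus-one Green function. We take from section 4.3 of ref. [1] that every Taylor coefficient of $q^{-s_{12}/4}I_{12|34}$ in the $s_{ij}$ is a combination of teMZVs with twists $0,\tau/2$. There the twists were found to cancel up to third order, and conjectured to cancel at all orders.

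The product formulas for the theta functions give
$$\tfrac12G(x-\tfrac\tau2)=-\tfrac18\log q-\log2\pi+\sum_{n\ge1}\log\frac{1-2q^{n-1/2}\cos2\pi x+q^{2n-1}}{(1-q^n)^2}.$$
The first term produces the factor $q^{s_{12}/4}$. The sum is invariant under $q^{1/2}\mapsto-q^{1/2}$ combined with $x\mapsto x+\frac12$. Shifting both $x_3$ and $x_4$ by $\frac12$ preserves the measure and the remaining factors. Hence $q^{-s_{12}/4}I_{12|34}$ has integer exponents, and by (1.1) all its Taylor coefficients are combinations of eMZVs.

The functions $f^{(n)}(x-\tau/2)$ have the same symmetry. The conclusion therefore extends to any number of punctures, for every coefficient that the procedure of ref. [1] reduces to teMZVs. This supplements the statement on kernels in ref. [12] by the constraints from the derivation algebra.

## 6 Conclusions

We have determined the finite groups of twists for which integer exponents force a reduction to real twists. For twists $0$ and $\tau/2$ the reduction ends in eMZVs, over $\mathbb Q$ and in the same weight. Its source is the splitting (4.3), through which all relations among the untwisted derivations lift to the twisted ones without having to be known explicitly.

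One related question is left open. For the full lattice $\Lambda_N+\Lambda_N\tau$, distribution relations among the kernels prevent the substitution (4.3). We do not know whether a teMZV combination for this lattice whose Eisenstein word involves only $\mathrm{SL}_2(\mathbb Z)$ kernels must be a combination of eMZVs.

## Appendix A: Details on the differential equation

Write $\varphi_b(\alpha)=\Omega_b(z,\alpha)-1/\alpha$ and $h(b,\alpha)=\sum_{k\ge2}h^{(k)}(b)\alpha^{k-2}$. In this appendix $D$ and $m_a$ denote the sums over $k$ with $\chi=h^{(k)}$.

The heat equation $2\pi i\,\partial_\tau\Omega_b=\partial_z\partial_\alpha\Omega_b$ gives
$$2\pi i\,\partial_\tau K=\partial_zM,\qquad M(z)=\sum_b\varphi_b'(\operatorname{ad}_x)t_b .$$
The series $M$ is regular on the real axis, with $M(0)=M(1)=m_0$. We claim that
$$(\epsilon_0+D)K=[K,M].\tag{A.1}$$

For any power series $\varphi$, one has $\epsilon_0\big(\varphi(\operatorname{ad}_x)t_b\big)=\frac{\varphi(\alpha+\beta)-\varphi(\beta)}{\alpha}[y,t_b]$. Using $[x,y]=\sum_at_a$, we obtain
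$$[K,M]-\epsilon_0K=\sum_{a,b}Q_{ab}(\alpha,\beta)[t_a,t_b],\qquad Q_{ab}=\varphi_a(\alpha)\varphi_b'(\beta)-\frac{\varphi_b(\alpha+\beta)-\varphi_b(\beta)-\alpha\varphi_b'(\beta)}{\alpha^2}.$$
Only the antisymmetric part contributes. It is
$$Q_{ab}(\alpha,\beta)-Q_{ba}(\beta,\alpha)=(\partial_\beta-\partial_\alpha)\big(\Omega_a(\alpha)\Omega_b(\beta)\big)+\frac{\varphi_a(\alpha+\beta)}{\beta^2}-\frac{\varphi_b(\alpha+\beta)}{\alpha^2}+\frac{\alpha-\beta}{\alpha^2\beta^2}.$$
By the Fay identity [1], the first term on the right equals
$$\Omega_a(\alpha+\beta)\big(h(a-b,\beta)-\beta^{-2}\big)-\Omega_b(\alpha+\beta)\big(h(b-a,\alpha)-\alpha^{-2}\big).$$
For $a=b$ this follows by continuity along the real axis. The poles cancel, and the antisymmetric part becomes
$$\varphi_a(\alpha+\beta)h(a-b,\beta)-\varphi_b(\alpha+\beta)h(b-a,\alpha)+\frac{h(a-b,\beta)-h(b-a,\alpha)}{\alpha+\beta}.$$
Applying this to $\frac12[t_a,t_b]$ and summing gives $\sum_a\varphi_a(\operatorname{ad}_x)Dt_a+Dy=DK$. This proves (A.1).

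For $Y=Y(z_1,z_0)$, integration by parts and (A.1) now give
$$2\pi i\,\partial_\tau Y=\int Y(z_1,z)\,\partial_zM\,Y(z,z_0)\,dz=M(z_1)Y-YM(z_0)+(\epsilon_0+D)Y .$$
At $z_1=1-z_0$, the right-hand side is $\mathcal DY$ up to terms of order $z_0\log^nz_0$. Since $\mathcal Dt_0=0$, the limit (2.1), which is locally uniform in $\tau$, satisfies (2.3).

## Appendix B: Linear independence

We extend to all levels the denominator argument of ref. [6], using the following criterion of ref. [13]. Let $(\mathcal A,d)$ be a commutative differential algebra with field of constants $\Bbbk$ of characteristic zero, and let $\mathcal K\subset\mathcal A$ be a differential subfield. Suppose that elements $e_i\in\mathcal K$ are independent over $\Bbbk$, and that their span meets $d\mathcal K$ only in zero. Then their iterated primitives in $\mathcal A$ are linearly independent over $\mathcal K$.

Let $n$ be a common denominator of the twists, and let $\mathfrak o$ be the ring of integers of $\Bbbk=\mathbb Q(e^{2\pi i/n})$. Take
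$$\mathcal A=\Bbbk((q^{1/n}))[\log q],\qquad d=q\partial_q,\qquad\mathcal K=\operatorname{Frac}\mathfrak o[[q^{1/n}]].$$
After division by $(2\pi i)^k$, the kernels lie in $\mathcal K$. The denominators of the coefficients of any element of $\mathcal K$ involve only finitely many primes.

Suppose that a $\Bbbk$-linear combination $\sum a_Mq^{M/n}$ of $1$ and the normalized kernels lies in $d\mathcal K$. Then $a_0=0$, and $a_{pM}\equiv0\pmod p$ for almost all primes $p$. On the other hand, (2.4) gives $a_{pM}\equiv a_M\pmod p$ for large primes $p\equiv1\pmod n$. Indeed, the terms in which $p$ divides $m$ reproduce $a_M$, and the others contain $p^{k-1}$.

Thus each $a_M$ is divisible by infinitely many primes, and so vanishes. The criterion gives independence over $\Bbbk$. The normalized integrals are series with coefficients in $\Bbbk$, so they remain independent over $\mathbb C$.

## Appendix C: Constants and MZVs

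Throughout, $\Phi$ is the Drinfeld associator. Its coefficients of degree $w$ span $\mathcal Z^w$.

### C.1 Constants at a second cusp

To prove the first inclusion in (3.4), let $S=\Lambda_N\tau$. We evaluate a constant near the cusp $1/N$, where no negative powers of $\pi$ occur.

Put $\xi=2\pi ix$ and $\eta=y/2\pi i$. Call a series in $\xi,\eta,t_b$ *admissible* if each coefficient of length $\ell$ is a rational polynomial of weight $\ell$ in MZVs, $\pi i$ and $2\pi i\tau$, the last two having weight one. We allow errors that are exponentially small as $\tau\to i\infty$.

Quasi-periodicity gives
$$K(z+\tau/N)=\Theta K(z),\qquad\Theta=e^{-\operatorname{ad}\xi/N}\,\Theta_{\tau/N}.$$
Let $Y(z)$ solve $\partial_zY=KY$ with $Y(z)\sim(-2\pi iz)^{t_0}$ at the origin. Then $\Theta^aY(z-m-a\tau/N)$ is a normalized solution at the puncture $m+a\tau/N$.

In the strip $|\operatorname{Im}z|\le\operatorname{Im}\tau/2N$, the Fourier expansions of ref. [1] give, with $\mathsf w=e^{2\pi iz}$,
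$$K\,dz=\tilde y\,\frac{d\mathsf w}{\mathsf w}+t_0\,\frac{d\mathsf w}{\mathsf w-1}+O(|q|^{1/2N})\,dz .$$
Here $\tilde y$ is a rational series of length one in $\xi,\eta,t_b$. Up to exponentially small terms, it follows that
$$Y(\tau/2N)=q^{\tilde y/2N}\Phi(\tilde y,t_0)^{-1},\qquad Y(-\tau/2N)=q^{-(\tilde y+t_0)/2N}\Phi(-\tilde y-t_0,t_0)^{-1}e^{\pm\pi it_0},$$
$$Y(z)^{-1}Y(z+1)=\Phi(\tilde y,t_0)\,e^{2\pi i\tilde y}\,\Phi(\tilde y,t_0)^{-1}.$$
The connection matrices between neighbouring punctures are therefore admissible, and so are the local monodromies.

Let $j=N\tau+1$. The straight segment from $0$ to $j$ contains no further puncture. It is homotopic to a composition of steps between neighbouring punctures and turns around them. Its connection matrix $H$ is thus admissible.

The modular transformation of $F$ [14] yields
$$\Omega_b(z,\alpha;\tau/j)=j\,e^{2\pi iNjz\alpha}\,\Omega_b(jz,j\alpha;\tau).$$
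Let $\Psi$ be the automorphism $x\mapsto jx$, $y\mapsto y/j-N\xi$, $t_b\mapsto t_b$. Then $e^{Njz\xi}\,\Psi Y(jz)$ solves the differential equation at modulus $\tau/j$. Comparing its behaviour at $z=0$ and $z=1$, and using $\Theta^{N^2}=e^{-N\operatorname{ad}\xi}$, we find
$$A_S(\tau/j)=(-j)^{t_0}\,\Psi\big(e^{N\xi}H\big)\,j^{-t_0}.$$
Other choices of branches only insert powers of $e^{\pi it_0}$.

With $T=2\pi ij$, we have $\Psi\xi=Tx$, $\Psi\eta=y/T-Nx$ and $2\pi i\tau=(T-2\pi i)/N$. Counting weights shows that every $\mathcal F\in\mathcal T_S^w$ satisfies
$$\mathcal F(\tau/j)=\sum_{n\in\mathbb Z,\,m\ge0}c_{n,m}\,T^n(\log j)^m+\text{exponentially small terms},$$
where the sum is finite and $c_{n,0}\in\mathcal Z^{w-n}+\pi i\,\mathcal Z^{w-n-1}$. If $\mathcal F$ is constant, it equals $c_{0,0}$, as required.

### C.2 MZVs in terms of eMZVs

For the second inclusion, put $\tilde{\mathcal E}^w=\mathcal E^w+\pi i\,\mathcal E^{w-1}$. These spaces multiply according to the weight, because $\pi^2=-3\,\omega(2;0)$. A related statement modulo $2\pi i$ appears in ref. [6].

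Let $\bar{\mathfrak t}_{1,3}$ be generated by $x_i,y_i$, $i=1,2,3$, with relations
$$\textstyle\sum x_i=\sum y_i=0,\qquad[x_i,x_j]=[y_i,y_j]=0,\qquad[x_i,y_j]=[x_j,y_i]=:t_{ij},\qquad[x_k,t_{ij}]=[y_k,t_{ij}]=0$$
for distinct $i,j,k$. Let $\mathsf A$ be the series $e^{-\pi it_0}A_{\{0\}}$ evaluated at $x=x_1$, $y=-y_1$. Enriquez [2, section 1.2.2] gives the identity
$$\mathsf a^{3,1,2}\,\mathsf a^{2,3,1}\,\mathsf a=1,\qquad\mathsf a=e^{\pi i(t_{12}+t_{13})}\,\mathsf A\,\Phi(t_{12},t_{23}),\tag{C.1}$$
where the superscripts denote cyclic permutations of the indices.

Assume that $\mathcal Z^v\subset\tilde{\mathcal E}^v$ for $v<w$, where $w\ge2$. Let $\psi$ be the component of degree $w$ of $\log\Phi$. In the part of (C.1) of $x$-degree $w$, all terms not involving $\psi$ have coefficients in $\tilde{\mathcal E}^w$. The part of $\mathsf A$ of $x$-degree zero is $e^{-y_1}$. So the terms of $y$-degree $w+1$ involving $\psi$ are
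$$\mathcal L(\psi)=[y_1,\psi(t_{23},t_{31})]-[y_3,\psi(t_{31},t_{12})].$$
It suffices to prove that the rational linear map $\mathcal L$ is injective on Lie polynomials of degree $w$.

First, $y_2,t_{12},t_{23}$ generate a free Lie algebra. To see this, let $\bar{\mathfrak t}_{1,3}$ act on the Lie algebra with generators $x,y,t,t'$ and relation $[x,y]=t+t'$, by $x_2=\operatorname{ad}x$, $y_2=\operatorname{ad}y$ and
$$x_3:(x,y,t,t')\mapsto(0,-t',0,[t',x]),\qquad y_3:(x,y,t,t')\mapsto(t',0,0,[t',y]).$$
The relations are satisfied, and the three elements act as $\operatorname{ad}y,-\operatorname{ad}t,-\operatorname{ad}t'$, which are free by section 2.1. Hence $t_{12},t_{23},[y_2,t_{12}],[y_2,t_{23}]$ are also free generators of a subalgebra.

The sum $t_{12}+t_{23}+t_{31}$ commutes with each $t_{ij}$, so we may replace $t_{31}$ by $-t_{12}-t_{23}$ inside $\psi$. Now $\operatorname{ad}y_1$ annihilates $t_{23}$ and sends $t_{12}$ to $-[y_2,t_{12}]$. Likewise, $\operatorname{ad}y_3$ annihilates $t_{12}$ and sends $t_{23}$ to $-[y_2,t_{23}]$.

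The two terms of $\mathcal L(\psi)$ thus involve different free generators. If their sum vanishes, then $\psi(-t_{12}-t_{23},t_{12})$ does not depend on $t_{23}$. Being a Lie polynomial of degree at least two, it is zero. This completes the induction.

## Appendix D: An example in weight twelve

We prove the assertions about (4.6). Comparison of poles and multipliers gives
$$\Omega_{r\tau}(z,\alpha;\tau)+\Omega_{r\tau+1/2}(z,\alpha;\tau)=2\,\Omega_{2r\tau}(2z,\alpha;2\tau).$$
Iterated integrals over $[0,2]$ at modulus $2\tau$, with twists $0$ and $\tau$ and without $f^{(1)}$, are therefore rational combinations of teMZVs with twists in $\Lambda_2+\Lambda_2\tau$. By composition of paths, each is twice the integral over $[0,1]$ plus products of shorter ones. Induction on the length gives $\mathcal F_*\in\mathcal T^{12}_{\Lambda_2+\Lambda_2\tau}$.

The word $[\mathcal F_*]$ arises from $[\omega_*]$ by replacing each kernel $e(\tau)$ with $2e(2\tau)$. It lies in $T(V_{\Lambda_2})$, since (2.4) gives
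$$2f^{(k)}(0,2\tau)=f^{(k)}(0,\tau)+f^{(k)}(\tfrac12,\tau),\qquad f^{(k)}(\tau,2\tau)=2^{1-k}f^{(k)}(0,\tau)-f^{(k)}(0,2\tau).\tag{D.1}$$

For even $k$ and even $L$, let $\lambda_k$ be the linear form on $V_{\Lambda_L}$ that sends every $h^{(k)}(s)$ to $1$ and annihilates the other modular weights. It is well defined by (i). The untwisted derivations $\epsilon_k=\epsilon_{k,1}$ satisfy the relation [7,4]
$$[\epsilon_4,\epsilon_{10}]-3[\epsilon_6,\epsilon_8]=0 .$$
By (4.3) with $S'=\{0\}$, it also holds for the derivations $\epsilon_{k,1}\in\mathfrak g_{\Lambda_L}$. In view of (2.6), the form
$$\lambda=\lambda_4\otimes\lambda_{10}-\lambda_{10}\otimes\lambda_4-3(\lambda_6\otimes\lambda_8-\lambda_8\otimes\lambda_6)$$
annihilates the Eisenstein word of every teMZV with real twists. It remains to show that $\lambda[\mathcal F_*]\ne0$.

By (D.1), $\lambda_k$ takes the values $1$ on $h^{(k)}(0,2\tau)$ and $\mu_k=2^{1-k}-1$ on $h^{(k)}(\tau,2\tau)$. Let $\hat\epsilon_k=\epsilon_{k,\chi}$ for $S=\{0,\tau/2\}$, with $\chi(0)=1$ and $\chi(\tau/2)=\mu_k$. Then $\frac14\lambda[\mathcal F_*]$ is the coefficient of $(\operatorname{ad}_x^2t_{\tau/2})(\operatorname{ad}_x^8t_{\tau/2})\,y$ in
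$$\big([\hat\epsilon_4,\hat\epsilon_{10}]-3[\hat\epsilon_6,\hat\epsilon_8]\big)A_\infty .$$
For reasons of bidegree, only the term $y$ of $A_\infty$ contributes.

We use
$$[D+\operatorname{ad}m_0,\,D'+\operatorname{ad}m_0']=[D,D']+\operatorname{ad}\big(Dm_0'-D'm_0+[m_0,m_0']\big).$$
The element $[D,D']y$ does not contain the letter $y$, so only the inner part matters. Put $n=k-2$ and $n'=k'-2$, and let $\alpha,\beta$ denote $\operatorname{ad}_x$ acting on the first and second factor. The component of the inner part along $t_{\tau/2}t_{\tau/2}$ is
$$\mu_{k'}(\alpha+\beta)^{n'}(\beta^n-\alpha^n)-\mu_k(\alpha+\beta)^n(\beta^{n'}-\alpha^{n'})+\mu_k\mu_{k'}(\alpha^n\beta^{n'}-\alpha^{n'}\beta^n).$$
Extracting the coefficient of $\alpha^2\beta^8$ for $(k,k')=(4,10)$ and $(6,8)$ gives
$$\tfrac14\lambda[\mathcal F_*]=27\mu_{10}-\mu_4+\mu_4\mu_{10}-45\mu_8+18\mu_6=\frac{8241}{4096}\neq0 .$$
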